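\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\newcommand{\trR}{\mathrm{tr}^{\mathsf R}_N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On the exact worst case of Rademacher trace estimates\\ for indefinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchinson's estimator approximates the trace of a symmetric matrix $B$ by averaging $X^TBX$ over $N$ Rademacher vectors $X$. Its error is commonly controlled by a tail bound of Cortinovis and Kressner, which uses the Frobenius and spectral norms of the off-diagonal part of $B$. In this work, we determine the best bound that these two norms allow. Once $N$ exceeds a constant, each tail of the error is bounded by the upper tail of a centered chi-squared variable, with no additional factor, starting at any fixed number of standard deviations larger than $\sqrt7$. The bound is the exact worst case for integer stable rank. The number $\sqrt7$ cannot be lowered, and the condition on $N$ cannot be removed. For all $N$ and all deviations, we prove a chi-squared bound with the factor $2e^3/9$ and an exponential bound with optimal constants. The latter halves the number of samples in the existing guarantee for log-determinant estimation.
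\end{abstract}

\section{Introduction}

This paper studies the error of Hutchinson's estimator~\cite{Hutchinson}
\[
\trR(B):=\frac1N\sum_{i=1}^N (X^{(i)})^TBX^{(i)}
\]
for the trace of a symmetric, possibly indefinite matrix $B\in\R^{n\times n}$. The $X^{(i)}$ are independent Rademacher vectors, that is, they are uniformly distributed on $\{-1,1\}^n$. The error depends only on the off-diagonal part $B_0$ of $B$, which we assume to be nonzero, and its standard deviation is $\sqrt{2/N}\,\|B_0\|_F$. Throughout, we fix a number $b$ with
\[
\|B_0\|_2\le b\le\|B_0\|_F\qquad\text{and set}\qquad \rho:=\|B_0\|_F^2/b^2 .
\]
For $b=\|B_0\|_2$, this is the stable rank of $B_0$. For real $\nu>0$, we write $W_\nu:=\chi^2_\nu-\nu$ for a centered chi-squared variable with $\nu$ degrees of freedom.

\paragraph{Exponential bounds.}
Using the entropy method, Cortinovis and Kressner~\cite{CK} proved
\begin{equation}\label{eq:CK}
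\PP\big(|\trR(B)-\tr(B)|\ge\varepsilon\big)\le2\exp\Big(-\frac{N\varepsilon^2}{8\|B_0\|_F^2+8\varepsilon\|B_0\|_2}\Big).
\end{equation}
Ziemann~\cite{Ziemann} showed that the moment generating function (MGF) of $X^TB_0X$ is at most that of its Gaussian counterpart. Together with the Gaussian analysis in~\cite{CK}, this replaces both constants $8$ by $4$. Further refinements for Gaussian quadratic forms are given in~\cite{Moshksar}. However, a Chernoff bound cannot give the worst-case probability: it loses an unbounded factor, as $e^{-z^2/2}$ does for the normal tail.

\paragraph{Extremal bounds.}
For \emph{Gaussian} vectors, Hallman~\cite{Hallman} showed that beyond some threshold the tails are bounded by that of a centered Gamma variable, which is the worst case for integer stable rank. He conjectured a value for the threshold, close to one standard deviation for large $N$, and pointed out that his technique does not apply to the discrete distribution of Hutchinson's estimator. For \emph{linear} forms in Rademacher variables, work of Eaton~\cite{Eaton} and Pinelis~\cite{Pinelis94} bounds the tail by $2e^3/9\approx4.46$ times the normal tail; the best factor is about $3.18$~\cite{BD}. We are not aware of an earlier determination of the worst case for $\trR(B)$, even up to a constant factor.

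\paragraph{Contributions.}
The natural candidate for the optimal bound is
\begin{equation}\label{eq:main}
\PP\big(\trR(B)-\tr(B)\ge\varepsilon\big)\le\PP\big(W_{N\rho}\ge N\varepsilon/b\big),
\end{equation}
because for integer $\rho$ the right-hand side is a limit of left-hand sides (Lemma~\ref{lem:attained}). Replacing $B$ by $-B$ gives the same bound for the lower tail. Our main result, Theorem~\ref{thm:main}, states that for every $z_0>\sqrt7$ there is $N_0(z_0)$ such that~\eqref{eq:main} holds whenever
\[
N\ge N_0(z_0)\qquad\text{and}\qquad\varepsilon\ge z_0\sqrt{2/N}\,\|B_0\|_F .
\]
The number $N_0$ does not depend on $n$, $B$, $b$, or $\varepsilon$; our proof does not provide its numerical value. Lemma~\ref{lem:sharp} shows that the statement is false for $z_0<\sqrt7$, and that for $N=1$ it is false for every $z_0$.

Theorem~\ref{thm:all} covers the remaining range with explicit constants. If $N\rho\ge2$, then~\eqref{eq:main} holds for all $\varepsilon>0$ up to the factor $2e^3/9$. Moreover, the constants $(8,8)$ in~\eqref{eq:CK} can always be replaced by $(4,8/3)$, which is optimal.

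\section{Tail bounds for trace estimates}

We call a symmetric matrix $B$ \emph{normalized} if it has zero diagonal, $\|B\|_2\le1$, and $\rho=\|B\|_F^2\ge1$. For such a matrix, we denote the eigenvalues by $\lambda_j$, set $Q:=X^TBX$, and let $S_N$ be the sum of $N$ independent copies of $Q$. For general $B$, the matrix $B_0/b$ is normalized and the error $\trR(B)-\tr(B)$ equals $bS_N/N$. It therefore suffices to bound $\PP(S_N\ge t)$ with $t=N\varepsilon/b$. The letter $G$ denotes a standard Gaussian vector.

We write $Y\preceq Z$ if $\E(Y-x)_+^3\le\E(Z-x)_+^3$ for all $x\in\R$. This relation is preserved when an independent random variable is added to both sides.

\begin{lemma}\label{lem:order}
If $B$ is normalized, then $Q\preceq G^TBG\preceq W_\rho$.
\end{lemma}
\begin{proof}
Let $f(y)=(y-x)_+^3$, so that $f''$ is convex and nondecreasing. For fixed $a\in\R$, the function $v\mapsto\frac12[f(a+\sqrt v)+f(a-\sqrt v)]$ has the nondecreasing derivative $\frac14\int_{-1}^1f''(a+u\sqrt v)\dd u$ and is thus convex. Jensen's inequality gives $\E f(a+hX_1)\le\E f(a+hG_1)$ for all $h$, an inequality that goes back to Eaton~\cite{Eaton}. Since $y^TBy$ is affine in each coordinate, we can replace the entries of $X$ by Gaussian ones one at a time, as is done for the MGF in~\cite{Ziemann}. This proves the first relation.

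As $\tr(B)=0$, the variable $G^TBG$ is a sum of independent variables $\lambda_jW_1$, while $W_\rho$ is a sum of independent variables $W_{\lambda_j^2}$. It remains to show $\lambda W_1\preceq W_{\lambda^2}$ for $0\ne\lambda\le1$. For $u\in[0,1]$ let $Y_u:=\lambda W_{1-u}+W'_{u\lambda^2}$, with independent summands and $W_0:=0$. The family $(W_\nu)$ is a centered pure jump L\'evy process with L\'evy measure $e^{-v/2}\dd v/(2v)$ on $v>0$. The formula for its generator and Taylor's formula give
\[
\frac{\mathrm d}{\mathrm du}\E f(Y_u)=\lambda^2\,\E\int_0^\infty\!\!\int_0^1(1-r)\big[f''(Y_u+rv)-f''(Y_u+r\lambda v)\big]\dd r\,\frac{ve^{-v/2}}2\dd v\ge0.\qedhere
\]
\end{proof}

Let $m$, $m_G$, and $g$ be the MGFs of $Q$, $G^TBG$, and $W_\rho$, so that $g(w)=(1-2w)^{-\rho/2}e^{-\rho w}$. For $w=\theta+\ii s$ with $0<\theta<\frac12$, we have $e^{wy}=\frac{w^4}6\int_\R e^{wx}(y-x)_+^3\dd x$. By Lemma~\ref{lem:order}, each of $g-m_G$ and $m_G-m$ is therefore $w^4$ times the Laplace transform of a nonnegative function. Hence
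\begin{equation}\label{eq:peano}
m(\theta)\le m_G(\theta)\le g(\theta),\qquad|g(w)-m(w)|\le\frac{|w|^4}{\theta^4}\big(g(\theta)-m(\theta)\big),
\end{equation}
and the last inequality also holds with $m_G$ in place of $g$.

\begin{theorem}\label{thm:all}
Let $B$ be symmetric, $N\ge1$, and $\nu:=\max\{N\rho,2\}$. Then, for all $\varepsilon>0$,
\begin{align}
\PP\big(\trR(B)-\tr(B)\ge\varepsilon\big)&\le\frac{2e^3}9\,\PP\big(W_\nu\ge N\varepsilon/b\big),\label{eq:factor}\\
\PP\big(|\trR(B)-\tr(B)|\ge\varepsilon\big)&\le2\exp\Big(-\frac{N\varepsilon^2}{4\|B_0\|_F^2+\frac83\varepsilon\|B_0\|_2}\Big).\label{eq:exp}
\end{align}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:order} and Jensen's inequality give $S_N\preceq W_{N\rho}\preceq W_\nu$. We pass to tails by an argument of Pinelis~\cite{Pinelis98}. Because $\nu\ge2$, the density of $W_\nu$, and hence its tail, is log-concave. So there is $a>0$ with $\PP(W_\nu\ge y)\le\PP(W_\nu\ge t)e^{-a(y-t)}$ for all $y$. For $x:=t-3/a$ we obtain
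\[
\PP(S_N\ge t)\le\frac{a^3}{27}\E(W_\nu-x)_+^3\le\frac{a^3}{27}\PP(W_\nu\ge t)\int_x^\infty3(y-x)^2e^{-a(y-t)}\dd y=\frac{2e^3}9\PP(W_\nu\ge t).
\]
For~\eqref{eq:exp}, take $b=\|B_0\|_2$ and $v:=t/(N\rho)$. By~\eqref{eq:peano},
\[
\PP(S_N\ge t)\le\inf_\theta g(\theta)^Ne^{-\theta t}=\exp\Big(-\frac{N\rho}2\big(v-\log(1+v)\big)\Big).
\]
Comparing derivatives shows that $v-\log(1+v)\ge3v^2/(6+4v)$. The same bound applies to $-B$.
\end{proof}

The next lemma shows that the chi-squared distribution cannot be avoided. We let $J_k$ denote the $k\times k$ matrix of all ones.

\begin{lemma}\label{lem:attained}
Let $\rho$ be a positive integer. The matrix $B=I_\rho\otimes(J_k-I_k)/\sqrt{k(k-1)}$ is normalized with $\|B\|_F^2=\rho$, and $\PP(S_N\ge t)\to\PP(W_{N\rho}\ge t)$ as $k\to\infty$, for all $N$ and $t$.
\end{lemma}
\begin{proof}
Each block has Frobenius norm $1$ and spectral norm $\sqrt{1-1/k}$. It contributes the term $((X_1+\dots+X_k)^2-k)/\sqrt{k(k-1)}$, which tends to $W_1$ in distribution.
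\end{proof}

\begin{remark}
By Lemma~\ref{lem:attained} and Cram\'er's theorem, the exponent $v-\log(1+v)=v^2/2-v^3/3+\cdots$ is optimal. Thus the constant $4$ in~\eqref{eq:exp} cannot be lowered and, given $4$, neither can $8/3$. The factor in~\eqref{eq:factor} cannot be lowered below $e^2/2\approx3.69$: for $B=J_2-I_2$ one has $\PP(Q\ge2)=1/2$ and $\PP(W_2\ge2)=e^{-2}$. Unlike~\eqref{eq:factor}, the bound~\eqref{eq:exp} needs only the MGF comparison from~\cite{Ziemann} and a standard Gaussian computation.
\end{remark}

\section{The exact worst case}

Two effects compete in~\eqref{eq:main}. The variable $Q$ is less skewed than $W_\rho$, which lowers the tail of $S_N$. On the other hand, $S_N$ has atoms, which raise it. Both effects are governed by
\[
\Delta:=\tr(B^2)-\tr(B^3)=\sum_j\lambda_j^2(1-\lambda_j),\qquad\tau:=\Delta/\rho .
\]
For normalized $B$ we have $0<\tau\le2$, where positivity follows from Lemma~\ref{lem:matrix}. At $z$ standard deviations, the loss of skewness shifts the tail by about $\frac23\tau(z^2-1)$. We will see that the atoms cost no more than those of a lattice of span $8\tau$, that is, a shift by $4\tau$. The two shifts balance at $z^2=7$.

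\subsection{Estimates for the tilted distribution}

In this subsection, $B$ is normalized, $0<\theta<\frac12$, and $c,C$ denote positive absolute constants that may change from line to line. \emph{Tilting} a distribution on $\R$ means multiplying it by $e^{\theta x}$ and normalizing. We set
\[
\kappa:=\frac1{1-2\theta},\qquad\sigma:=\kappa\sqrt{2\rho},\qquad d(\theta):=1-\frac{m(\theta)}{g(\theta)},\qquad\phi(s):=\frac{m(\theta+\ii s)}{m(\theta)}.
\]
Thus $\phi$ is the characteristic function of the tilted distribution of $Q$. The tilted distribution of $W_\rho$ is that of $\kappa W_\rho+(\kappa-1)\rho$ and has variance $\sigma^2$. Using $\rho\ge1$, one checks that
\begin{equation}\label{eq:g}
|g(\ii\kappa s)|\le(1+2\sigma^2s^2)^{-1/4}\quad(s\in\R),\qquad g(x)\le e^{2\rho x^2}\quad(-\tfrac14\le x\le\tfrac14).
\end{equation}

\begin{lemma}\label{lem:crude}
For integers $j\ge0$, $k\ge4$ and all $x\in\R$,
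\[
\PP(S_{j+k}\ge x)\le\frac{C\,m(\theta)^jg(\theta)^ke^{-\theta x}}{\theta\sigma\sqrt k}.
\]
\end{lemma}
\begin{proof}
We have $S_{j+k}\preceq Y:=S_j+W_{k\rho}$, with independent summands. By Fourier inversion and~\eqref{eq:g}, the tilted density $q$ of $Y$ is at most $C/(\sigma\sqrt k)$. The claim follows from
\[
\PP(S_{j+k}\ge x)\le\E\big(1+\theta(Y-x)\big)_+^3=m(\theta)^jg(\theta)^ke^{-\theta x}\int_\R(1+\theta y)_+^3e^{-\theta y}q(x+y)\dd y.\qedhere
\]
\end{proof}

The following three lemmas are proved in the appendix. In the first two, $d_0\le\frac12$ is a sufficiently small positive absolute constant.

\begin{lemma}\label{lem:deficit}
\textup{(i)} If $d(\theta)\le d_0$, then $d(\theta)\ge c\theta^3\Delta$, and $d(\theta')\le Cd(\theta)$ for $|\theta'-\theta|\le\theta/(2\kappa)$.

\textup{(ii)} If $B$ and $w=\theta+\ii s$ vary such that $\theta\sqrt\rho\to0$ and $|w|/\theta$ stays bounded, then
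\[
g(w)-m(w)=\tfrac43\Delta w^3(1+o(1)).
\]
\end{lemma}

\begin{lemma}\label{lem:cf}
Let $d(\theta)\le d_0$ and $\eta(\gamma):=(\gamma\sqrt\rho)^{-1}+\gamma\tau$. Then
\[
\textup{(i)}\ \ |\phi(s)\phi(s')|\le C\eta(|s-s'|)^{1/28}\ \text{ for }s\ne s',\qquad\textup{(ii)}\ \ \int_{-1/\tau}^{1/\tau}|\phi(s)|^{121}\dd s\le\frac C\sigma .
\]
\end{lemma}

\begin{lemma}\label{lem:lattice}
For all $\alpha,c_0\in(0,1)$ there is $c(\alpha,c_0)>0$ such that
\[
|\E e^{\ii sQ}|\le1-c(\alpha,c_0)\qquad\text{for}\quad\frac{c_0}{\sqrt\rho}\le|s|\le\frac{\alpha\pi}{4\tau}.
\]
\end{lemma}

To obtain the sharp threshold, we smooth with the optimal band-limited majorant of Graham and Vaaler. We use the convention $\hat F(s)=\int F(x)e^{-\ii sx}\dd x$.

\begin{lemma}[{\cite{GV}; see also \cite[Section 4]{CH}}]\label{lem:GV}
Let $\theta,T>0$ and $h:=2\pi/T$. There is a continuous integrable function $F$ such that $F(x)\ge e^{-\theta x}1_{\{x\ge0\}}$ on $\R$, $\hat F$ vanishes outside $[-T,T]$, and $\int F=h/(1-e^{-\theta h})$.
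\end{lemma}

The $L^1$ error of this majorant is $e_h:=h/(1-e^{-\theta h})-1/\theta$, so that $|\hat F(s)-(\theta+\ii s)^{-1}|\le e_h$ for all $s$. We have $e_h\le h$, and $e_h\sim h/2$ as $\theta h\to0$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every $z_0>\sqrt7$ there is $N_0$, depending only on $z_0$, such that
\[
\PP\big(\trR(B)-\tr(B)\ge\varepsilon\big)\le\PP\big(W_{N\rho}\ge N\varepsilon/b\big)
\]
for all symmetric $B$, all $N\ge N_0$, and all $\varepsilon\ge z_0\sqrt{2/N}\,\|B_0\|_F$. If $\rho$ is an integer, the right-hand side is the supremum of the left-hand side over all symmetric matrices, of any size, with $\|B_0\|_2\le b$ and $\|B_0\|_F^2=\rho b^2$.
\end{theorem}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:attained}. If the first claim is false, there is a sequence of triples $(B,N,t)$ with $B$ normalized and
\begin{equation}\label{eq:contra}
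N\to\infty,\qquad z:=t/\sqrt{2N\rho}\ge z_0,\qquad\PP(S_N\ge t)>\PP(W_{N\rho}\ge t).
\end{equation}
We compare the two probabilities by Fourier inversion at the saddle point. All limits refer to this sequence, all estimates are meant for sufficiently late terms, and $c,C$ may now depend on the sequence but not on the term.

Choose $\theta$ such that $\kappa=1+t/(N\rho)$. Then $z=\theta\sigma\sqrt N$. Distinguishing $\theta\le\frac14$ from $\theta>\frac14$ gives
\begin{equation}\label{eq:Ntheta}
N\theta^2\rho=z^2/(2\kappa^2)\ge\min\{z^2/8,\ N/16\}.
\end{equation}
After passing to a subsequence, $z\to z_\infty\in[z_0,\infty]$ and one of the following holds:
\begin{itemize}
\item[(A)] $\theta\sqrt\rho\to0$, and hence $\theta\to0$ and $\kappa\to1$;
\item[(B)] $\theta\sqrt\rho\ge c$, and hence $z_\infty=\infty$.
\end{itemize}
We write $d:=d(\theta)$, $P_0:=g(\theta)^Ne^{-\theta t}$, and
\[
\tilde g(w):=\frac{g(w)}{g(\theta)}e^{-(w-\theta)t/N}=g\big(\kappa(w-\theta)\big),\qquad\tilde m(w):=\frac{m(w)}{g(\theta)}e^{-(w-\theta)t/N}.
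\]
Unless stated otherwise, these functions are evaluated at $w=\theta+\ii s$. We also use the variable $y:=s\sigma\sqrt N$, so that $w=\theta(1+\ii y/z)$. For fixed $y$ we have $\tilde g\to1$ and $\tilde g^N\to e^{-y^2/2}$. By~\eqref{eq:peano} and~\eqref{eq:g},
\begin{equation}\label{eq:basic}
|\tilde g|^N\le(1+y^2/2)^{-1},\qquad|\tilde m|=(1-d)|\phi(s)|,\qquad|\tilde g-\tilde m|\le d\,|w|^4/\theta^4 .
\end{equation}

\emph{Step 1: $Nd$ is bounded.} Laplace inversion and dominated convergence give
\begin{equation}\label{eq:inv}
\PP(W_{N\rho}\ge t)=\frac{P_0}{2\pi}\int_\R\frac{\tilde g^N}w\dd s=\frac{P_0}{2\pi z}\Big(\int_\R\frac{e^{-y^2/2}}{1+y^2/z_\infty^2}\dd y+o(1)\Big)\ge\frac{cP_0}z .
\end{equation}
Lemma~\ref{lem:crude} gives $\PP(S_N\ge t)\le C(1-d)^{\lfloor N/2\rfloor}P_0/z$. By~\eqref{eq:contra}, $Nd$ is bounded, and we may assume $Nd\to K<\infty$. In particular, $d\le d_0$.

\emph{Step 2: choice of the cutoff.} Fix $\alpha\in(0,1)$ with $z_0^2-1>6/\alpha$. Let $T:=\alpha\pi/(4\tau)$ in case (A), and $T:=c_1/\tau$ in case (B), with $c_1\le1$ chosen below. In both cases $c\le T\le1/\tau$. We claim that
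\begin{equation}\label{eq:mu}
\mu(s):=\max\{|\tilde g|,|\phi(s)|\}\le\exp\big(-c\min\{\sigma^2s^2,1\}\big)\qquad\text{for }|s|\le T .
\end{equation}
For $\tilde g$, this follows from~\eqref{eq:g}.

In case (A), we apply~\eqref{eq:peano} to $\pm B$ and use~\eqref{eq:g} to see that $|m(w)|\le C$ on the disc $|w|\le1/(4\sqrt\rho)$. Since $m(0)=1$, $m'(0)=0$, and $m''(0)=2\rho$, Cauchy's estimates provide $c_0\in(0,1)$ such that $\operatorname{Re}(\log m)''(w)\ge\rho$ for $|w|\le2c_0/\sqrt\rho$. Hence $|\phi(s)|\le e^{-\rho s^2/2}$ for $|s|\le c_0/\sqrt\rho$. The remaining $s$ are covered by Lemma~\ref{lem:lattice}, because
\[
|\phi(s)-\E e^{\ii sQ}|\le\E\big|e^{\theta Q}/m(\theta)-1\big|\le(g(2\theta)-1)^{1/2}\to0 .
\]

In case (B), Lemma~\ref{lem:cf}(i) with $s'=0$ provides $C_1\ge2$ and $c_1$ such that $|\phi(s)|\le\frac12$ for $C_1/\sqrt\rho\le|s|\le c_1/\tau$. For $1/\sigma\le|s|\le C_1/\sqrt\rho$ the ratio $|w|/\theta$ is bounded, so~\eqref{eq:g} and~\eqref{eq:basic} give $|\phi(s)|\le3^{-1/4}+o(1)$. This range contains $[1/\sigma,2/\sigma]$. Every characteristic function satisfies $1-|\phi(2s)|^2\le4(1-|\phi(s)|^2)$, and iterating this inequality gives $1-|\phi(s)|^2\ge c\sigma^2s^2$ for $|s|\le1/\sigma$. This proves~\eqref{eq:mu}.

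Combining~\eqref{eq:mu} with Lemma~\ref{lem:cf}(ii) and~\eqref{eq:g}, we obtain
\begin{equation}\label{eq:far}
\int_{1/\sigma\le|s|\le T}\mu(s)^{N-85}\dd s\le Ce^{-cN}/\sigma .
\end{equation}

\emph{Step 3: pointwise limits.} We claim that, for fixed $y$,
\begin{equation}\label{eq:point}
(\tilde g-\tilde m)/d\to(1+\ii y/z_\infty)^3 .
\end{equation}
In case (A), this follows from Lemma~\ref{lem:deficit}(ii) and $st/N=yz/(\kappa N)\to0$. The same lemma gives $d\sim\frac43\Delta\theta^3$. In case (B), choose $c\le\frac14$ with $c/\sigma\le\theta/(2\kappa)$. For $w$ in the disc $|w-\theta|\le c/\sigma$ and $\theta':=\operatorname{Re}w$, the bounds~\eqref{eq:peano}, \eqref{eq:g}, and Lemma~\ref{lem:deficit}(i) give
\[
|\tilde g(w)-\tilde m(w)|\le3^4\,d(\theta')\,g\big(\kappa(\theta'-\theta)\big)\le Cd .
\]
The value of $\tilde g-\tilde m$ at the center is $d$. By Cauchy's estimate, $|\tilde g-\tilde m-d|\le Cd\sigma|s|=o(d)$ at $w=\theta+\ii s$, which is~\eqref{eq:point}.

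If $z_\infty<\infty$, we are in case (A) and $Nd\le Cz^2\theta\to0$. So $K=0$ or $z_\infty=\infty$. Let $\omega:=(1-e^{-K})/K$, with $\omega:=1$ for $K=0$. In either case,~\eqref{eq:point} implies
\begin{equation}\label{eq:pointN}
\frac{\tilde g^N-\tilde m^N}{Nd}\to\omega\,(1+\ii y/z_\infty)^3e^{-y^2/2},\qquad\tilde m^N\to e^{-K-y^2/2}.
\end{equation}

\emph{Step 4: integration.} We show that
\begin{equation}\label{eq:int}
\int_{-T}^T\frac{\tilde g^N-\tilde m^N}w\dd s=\frac{\sqrt{2\pi}}{\sigma\sqrt N}\,\frac{Nd}\theta\Big(\omega(1-z_\infty^{-2})+o(1)\Big),\qquad\int_{-T}^T|\tilde m|^N\dd s\le\frac{\sqrt{2\pi}+o(1)}{\sigma\sqrt N}.
\end{equation}
Note that $|\tilde g^N-\tilde m^N|\le N|\tilde g-\tilde m|\mu^{N-1}$. For $|s|\le\min\{T,1/\sigma\}$, the left-hand sides in~\eqref{eq:pointN} are thus bounded by $(1+y^2)^2e^{-cy^2}$, by~\eqref{eq:basic} and~\eqref{eq:mu}. By dominated convergence, this range produces the right-hand sides of~\eqref{eq:int}.

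The range $1/\sigma\le|s|\le T$ is negligible in the second integral by~\eqref{eq:far}. For the first integral, Lemma~\ref{lem:cf}(i), \eqref{eq:g}, and $\tau|s|\le1$ give
\[
\mu(s)^{84}\le C\min\{1,\eta(|s|)^3\}\le C\min\{1,(\sqrt\rho\,|s|)^{-3}\}+C\tau|s| .
\]
We multiply the first term by $|\tilde g-\tilde m|\le d|w|^4/\theta^4$ and the second by $|\tilde g-\tilde m|\le2$. This yields
\[
\frac{|\tilde g-\tilde m|}{|w|}\,\mu(s)^{84}\le\frac{Cd}\theta\Big(1+\frac1{\theta\sqrt\rho}\Big)^3+C\tau\le\frac{CN^{3/2}d}\theta,
\]
where we used $\tau\le Cd/(\theta^3\rho)$ from Lemma~\ref{lem:deficit}(i) and $\theta^2\rho\ge c/N$ from~\eqref{eq:Ntheta}. By~\eqref{eq:far}, this range contributes at most $CN^{5/2}e^{-cN}d/(\theta\sigma)$, which is negligible as well.

\emph{Step 5: conclusion.} With $F$ from Lemma~\ref{lem:GV},
\[
\PP(S_N\ge t)\le\E\big[e^{\theta(S_N-t)}F(S_N-t)\big]=\frac{P_0}{2\pi}\int_{-T}^T\hat F(s)\,\tilde m^N\dd s .
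\]
Subtracting the first identity in~\eqref{eq:inv} and using~\eqref{eq:contra}, we find
\[
0<-\int_{-T}^T\frac{\tilde g^N-\tilde m^N}w\dd s+e_h\int_{-T}^T|\tilde m|^N\dd s+\frac1T\int_{|s|>T}|\tilde g|^N\dd s .
\]
The last term is $o(h/(\sigma\sqrt N))$ by~\eqref{eq:basic}, because $T\sigma\sqrt N\to\infty$. So~\eqref{eq:int} gives
\begin{equation}\label{eq:final}
\frac{Nd}{\theta\tau}\Big(\omega(1-z_\infty^{-2})+o(1)\Big)\le\frac{e_h+o(h)}\tau .
\end{equation}
The right-hand side is bounded, since $e_h\le h$ and $h/\tau$ is constant. If $z_\infty=\infty$, then $Nd/(\theta\tau)\ge cN\theta^2\rho\to\infty$ by Lemma~\ref{lem:deficit}(i) and~\eqref{eq:Ntheta}, a contradiction. If $z_\infty<\infty$, we are in case (A), with $\omega=1$, $h=8\tau/\alpha$, $e_h\sim h/2$, and $Nd/(\theta\tau)\sim\frac43N\theta^2\rho\to\frac23z_\infty^2$. Then~\eqref{eq:final} yields $\frac23(z_\infty^2-1)\le4/\alpha$, which contradicts the choice of $\alpha$.
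\end{proof}

Both hypotheses of Theorem~\ref{thm:main} are needed, as the following lemma shows.

\begin{lemma}\label{lem:sharp}
Consider the normalized matrix $B=(J_k-I_k)/(k-1)$, for which $\rho=k/(k-1)$.
\begin{itemize}
\item[(i)] Let $k=3$ and $0<z_0<\sqrt7$. For all large $N$ there is $t\ge z_0\sqrt{2N\rho}$ with $\PP(S_N\ge t)>\PP(W_{N\rho}\ge t)$.
\item[(ii)] Let $z_0>0$ be arbitrary. For all large $k$ there is $t\ge z_0\sqrt{2\rho}$ with $\PP(Q\ge t)>\PP(W_\rho\ge t)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Esseen's expansion~\cite[Section XVI.4]{Feller}. Let $\Sigma_N$ be the sum of $N$ independent copies of a centered variable with variance $v$, finite third moment $\mu_3$, and maximal lattice span $h$. Then, uniformly over the lattice points $z\sqrt{Nv}$ of $\Sigma_N$,
\[
\PP(\Sigma_N\ge z\sqrt{Nv})=1-\Phi(z)+\frac{\Phi'(z)}{\sqrt{Nv}}\Big(\frac{\mu_3}{6v}(z^2-1)+\frac h2\Big)+o(N^{-1/2}),
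\]
where $\Phi$ is the standard normal distribution function. For a non-lattice variable, this holds for all $z$ with $h=0$.

(i) Here $Q$ takes the values $3$ and $-1$ with probabilities $\frac14$ and $\frac34$, so $(v,\mu_3,h)=(3,6,4)$. For $W_{3/2}$ the triple is $(3,12,0)$. At lattice points $t=z\sqrt{3N}$ we obtain
\[
\PP(S_N\ge t)-\PP(W_{N\rho}\ge t)=\frac{\Phi'(z)}{3\sqrt{3N}}\,(7-z^2)+o(N^{-1/2}).
\]
It suffices to let $z$ tend to a point of $(z_0,\sqrt7)$.

(ii) We have $Q+\rho=\rho\,(X_1+\dots+X_k)^2/k$. Fix $x>0$ with $x^2-1>\sqrt2z_0$, choose $x_k\to x$ such that $x_k\sqrt k$ is a value of $X_1+\dots+X_k$, and set $t:=\rho(x_k^2-1)$. The expansion gives
\[
\PP(Q\ge t)=2(1-\Phi(x_k))+(2\Phi'(x)+o(1))k^{-1/2}.
\]
On the other hand, $\PP(W_\rho\ge t)=\PP(\chi_\rho^2\ge\rho x_k^2)=2(1-\Phi(x_k))+O(1/k)$, because this probability is a smooth function of $(\rho,x_k)$.
\end{proof}

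\begin{remark}
Since $2.65>\sqrt7$ and $1-\Phi(2.65)>0.004$, Theorem~\ref{thm:main} and the central limit theorem have the following consequence. For $N$ above an absolute constant and every $\delta\le0.004$, the upper $\delta$-quantile of $bW_{N\rho}/N$ is a one-sided error bound with failure probability at most $\delta$. For integer $\rho$, it is the smallest such bound in terms of $b$ and $\rho$. We do not know the least admissible $N_0$, nor whether it suffices that $N\rho$ is large.
\end{remark}

\section{Combined bounds for determinant estimation}

Let $A\in\R^{n\times n}$ be symmetric positive definite and $B:=\log(A)$, so that $\tr(B)=\log\det(A)$. Let $\mathrm{est}_{N,k}$ be obtained from $\trR(B)$ by approximating each quadratic form with $k$ Lanczos steps. It is shown in~\cite[Section 4.2]{CK} that $|\mathrm{est}_{N,k}-\trR(B)|\le\varepsilon/2$ holds with certainty if
\begin{equation}\label{eq:lanczos}
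k\ge\frac{\sqrt{\cond(A)+1}}4\log\Big(4\varepsilon^{-1}n\big(\sqrt{\cond(A)+1}+1\big)\log(2\cond(A))\Big).
\end{equation}

\begin{corollary}
Let $0<\delta<1$, assume~\eqref{eq:lanczos}, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $N\ge16\varepsilon^{-2}\big(\|B_0\|_F^2+\frac\varepsilon3\|B_0\|_2\big)\log\frac2\delta$;
\item[(ii)] $N\ge\max\{N_0(z_0),\,8z_0^2\varepsilon^{-2}\|B_0\|_F^2\}$ for some $z_0>\sqrt7$, and $\PP\big(W_{N\rho}\ge\frac{N\varepsilon}{2b}\big)\le\frac\delta2$.
\end{itemize}
Then $\PP(|\mathrm{est}_{N,k}-\log\det(A)|\ge\varepsilon)\le\delta$.
\end{corollary}
\begin{proof}
The event implies $|\trR(B)-\tr(B)|\ge\varepsilon/2$. Use~\eqref{eq:exp} in case (i), and Theorem~\ref{thm:main} for $\pm B$ in case (ii).
\end{proof}

For comparison, \cite{CK} requires $N\ge32\varepsilon^{-2}\big(\|B_0\|_F^2+\frac\varepsilon2\|B_0\|_2\big)\log\frac2\delta$.

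\appendix
\section{Auxiliary results}

In the appendix, $c$ and $C$ are again absolute constants, and $r_j:=(B^2)_{jj}=\|Be_j\|_2^2$.

\subsection{Inequalities for matrices with zero diagonal}

The following lemma says that large entries force a loss of skewness. Part (iii), which is an equality for $B=(J_k-I_k)/(k-1)$, is responsible for the value $\sqrt7$.

\begin{lemma}\label{lem:matrix}
Let $B$ be symmetric with zero diagonal and $\|B\|_2\le1$, and let $\Delta=\tr(B^2)-\tr(B^3)$. Then
\begin{itemize}
\item[(i)] $\sum_jr_j^2\le\Delta$;
\item[(ii)] $\sum_{i,j}|B_{ij}|^3\le\frac32\Delta$;
\item[(iii)] if all nonzero entries satisfy $|B_{ij}|\ge\ell>0$, then $\Delta\ge\ell\|B\|_F^2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $y:=Be_j+r_je_j$ we have $0\le y^T(I-B)y=(B^2-B^3)_{jj}-r_j^2$. Summing over $j$ gives (i). Next, for $i\ne j$,
\begin{equation}\label{eq:B2}
|(B^2)_{ij}|\le\sum_{k\ne i,j}\frac{B_{ik}^2+B_{jk}^2}2=\frac{r_i+r_j}2-B_{ij}^2 .
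\end{equation}
The matrix $E:=B-B^2$ satisfies $\|E\|_F^2=\sum_j\lambda_j^2(1-\lambda_j)^2\le2\Delta$. By~\eqref{eq:B2},
\[
|B_{ij}|^3\le B_{ij}^2\Big(\frac{r_i+r_j}2-B_{ij}^2+|E_{ij}|\Big)\le B_{ij}^2\,\frac{r_i+r_j}2+\frac{E_{ij}^2}4 .
\]
Summing and using (i) gives (ii). In (iii), we have $|B_{ij}|\le B_{ij}^2/\ell$ and $|B_{ij}|^3\ge\ell B_{ij}^2$. So~\eqref{eq:B2} and (i) give
\[
\|B\|_F^2-\Delta=\sum_{i,j}B_{ij}(B^2)_{ij}\le\frac1\ell\sum_jr_j^2-\ell\|B\|_F^2\le\frac\Delta\ell-\ell\|B\|_F^2 .
\]
This is equivalent to $(1+\ell)\|B\|_F^2\le(1+\ell)\Delta/\ell$.
\end{proof}

\subsection{Bounds on the moment generating function}

\begin{proof}[Proof of Lemma~\ref{lem:deficit}]
Define
\[
R:=(I-2\theta B)^{-1},\qquad u_j:=4\theta^2(BRB)_{jj},\qquad\Omega:=\sum_ju_j^2,\qquad\Psi:=\log g-\log m_G .
\]
Since $m_G(\theta)=\det(R)^{1/2}$ and $\tr(B)=0$, differentiation shows that
\begin{equation}\label{eq:Psi}
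\Psi(\theta)=\int_0^\theta\sum_j\frac{4x^2\lambda_j^2(1-\lambda_j)}{(1-2x)(1-2x\lambda_j)}\dd x\ge\frac43\theta^3\Delta .
\end{equation}
The main task is to prove
\begin{equation}\label{eq:Omega}
1-4\Omega\le m(\theta)/m_G(\theta)\le\exp(-c\min\{\Omega,1\}).
\end{equation}

\emph{Lower bound.} Let $Y$ have independent entries, each Rademacher or standard Gaussian, and let $Z_j:=2\theta(BY)_j$. Using $\cosh x\le e^{x^2/2}$ to replace the Rademacher entries one at a time, we get
\begin{equation}\label{eq:linear}
\E\exp(\theta Y^TBY+aZ_j)\le m_G(\theta)e^{a^2u_j/2}\qquad(a\in\R).
\end{equation}
With $x^4\le24\cosh x$, this implies $\E[Z_j^4e^{\theta Y^TBY}]\le24\sqrt e\,u_j^2m_G(\theta)$. We also have $e^{x^2/2}-\cosh x\le\frac{x^4}{12}e^{x^2/2}$, because $\log\cosh x\ge x^2/2-x^4/12$. Hence, changing the $j$th entry from Rademacher to Gaussian increases $\E e^{\theta Y^TBY}$ by at most $2\sqrt e\,u_j^2m_G(\theta)$. Summing over $j$ gives the lower bound.

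\emph{Upper bound.} From $x^2/2-\log\cosh x\ge c\min\{x^2,x^4\}$ we obtain $\log\cosh x\le(\frac12-a)x^2+Ca^2$ for $0\le a\le c$ and all $x$. Therefore
\[
\cosh x\le e^{a+Ca^2}(1+2a)^{-1/2}e^{x^2/(2+4a)}=e^{a+Ca^2}\,\E e^{xG_1-aG_1^2}.
\]
We apply this to one coordinate after the other, with parameters $a_j\in[0,c]$. Setting $A:=\diag(a_j)$ and $M:=A^{1/2}RA^{1/2}$, we obtain
\[
\log\frac{m(\theta)}{m_G(\theta)}\le\tr(A)+C\|A\|_F^2-\tfrac12\log\det(I+2M)\le\tr(A)-\tr(M)+\|M\|_F^2+C\|A\|_F^2 .
\]
In the splitting $R=(I+2\theta B)+4\theta^2BRB$, the first term has eigenvalues in $[0,2]$ and unit diagonal. The second is positive semidefinite with diagonal entries $u_j$. Thus
\[
\tr(M)-\tr(A)=\sum_ja_ju_j,\qquad\|M\|_F\le2\|A\|_F+\sum_ja_ju_j .
\]
Choose $a_j:=\beta u_j/\max\{1,\Omega\}\le\beta$. Then $\sum_ja_ju_j=\beta\min\{\Omega,1\}$ and $\|A\|_F^2\le\beta^2\min\{\Omega,1\}$. The logarithm is therefore at most $(-\beta+C\beta^2)\min\{\Omega,1\}$, and a small absolute $\beta>0$ gives~\eqref{eq:Omega}.

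\emph{Part (i).} By~\eqref{eq:Omega}, we always have $d(\theta)\le\Psi(\theta)+4\Omega$. If $d(\theta)\le d_0$, then also
\begin{equation}\label{eq:small}
\Omega\le1,\qquad\Psi(\theta)+\Omega\le Cd(\theta).
\end{equation}
With~\eqref{eq:Psi}, this gives $d(\theta)\ge c\theta^3\Delta$. Now let $|\theta'-\theta|\le\theta/(2\kappa)$. For $0\le x\le\theta$, $x':=x\theta'/\theta$, and $|\lambda|\le1$, we have $1-2x'\lambda\ge\frac12(1-2x\lambda)$, since $1-2x\lambda\ge1/\kappa$. So $\Psi$ and $\Omega$ grow at most by a constant factor when $\theta$ is replaced by $\theta'$. This gives $d(\theta')\le Cd(\theta)$.

\emph{Part (ii).} The integral in~\eqref{eq:Psi} also represents $\Psi(w)$ for small complex $w$. It shows that $\Psi(w)\sim\frac43\Delta w^3$, which tends to zero. As $g(w)\to1$, we get $g(w)-m_G(w)\sim\frac43\Delta w^3$. Moreover, $u_j\le4\theta^2\kappa r_j$, so $\Omega=O(\theta^4\Delta)$ by Lemma~\ref{lem:matrix}(i). By~\eqref{eq:peano} and~\eqref{eq:Omega}, $m_G(w)-m(w)=O(\theta^4\Delta)$, which is of lower order.
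\end{proof}

\subsection{Bounds on the characteristic function}

Lemma~\ref{lem:cf}(i) is a multiplicative inequality of the kind introduced by Bentkus and G\"otze~\cite{BG96,BG97} for quadratic forms in sums of i.i.d.\ vectors. The symmetrization in the next lemma, and the use of level sets to deduce (ii) from (i), follow their ideas. Here they are carried out for an arbitrary matrix and a tilted distribution.

\begin{lemma}\label{lem:decouple}
Let $(Y_j,Y_j')$, $j=1,\dots,n$, be independent pairs of random signs, and let $I,J$ be disjoint index sets. Suppose that $\PP(Y_j=Y_j'=1)\ge p$ and $\PP(Y_j=Y_j'=-1)\ge p$ for all $j\in I\cup J$. Then
\[
\big|\E\exp(\ii sY^TBY-\ii s'Y'^TBY')\big|^4\le\E\cos\big(8(s-s')\,U^TB_{IJ}V\big),
\]
where the entries of $U\in\R^I$ and $V\in\R^J$ are independent, equal to $\pm1$ with probability $p/2$ each, and zero otherwise.
\end{lemma}
\begin{proof}
The pairs can be generated as follows. Each $j\in I\cup J$ is selected independently with probability $2p$. If it is selected, then $Y_j=Y_j'=\xi_j$ is a uniform sign; otherwise the pair is drawn from the residual distribution. Condition on the selection and on all unselected pairs, and set $\xi_j:=0$ for unselected $j$. The exponential then has the form $f_1(\xi_I)f_2(\xi_J)\exp(2\ii(s-s')\xi_I^TB_{IJ}\xi_J)$ with $|f_1|=|f_2|=1$. By two applications of the Cauchy--Schwarz inequality, the fourth power of the modulus of its mean is at most
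\[
\E\exp\big(2\ii(s-s')(\xi-\xi')_I^TB_{IJ}(\xi-\xi')_J\big),
\]
where $\xi'$ is a conditionally independent copy of $\xi$. We remove the conditioning by Jensen's inequality and note that $(\xi-\xi')/2$ is distributed as $(U,V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cf}]
(i) Let $\gamma:=|s-s'|$ and $\eta:=\eta(\gamma)$. We may assume that $\eta$ is below a small absolute constant. Let $Y\in\{-1,1\}^n$ have probabilities proportional to $e^{\theta y^TBy}$, so that $\phi(s)=\E e^{\ii sY^TBY}$.

We first write this distribution as a mixture of product measures, by the Hubbard--Stratonovich transformation. The matrix $M:=2\theta(B+I)$ is positive semidefinite. Let $Z:=M^{1/2}Y+G$ and $H:=M^{1/2}Z$, with $G$ independent of $Y$. The joint density of $(Y,Z)$ is proportional to $\exp(-\|\zeta\|_2^2/2+y^TM^{1/2}\zeta)$ at $(y,\zeta)$. Given $H$, the $Y_j$ are therefore independent and take each sign with probability at least $\frac12e^{-2|H_j|}$. We have
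\[
H_j=2\theta Y_j+2\theta(BY)_j+(M^{1/2}G)_j,
\]
where the last term has variance $2\theta<1$. So~\eqref{eq:linear}, \eqref{eq:small}, and $m_G(\theta)\le2m(\theta)$ imply $\E e^{2|H_j|}\le C$.

Let $(Y',H')$ be an independent copy of $(Y,H)$. Call $j$ \emph{good} if $\frac12e^{-2|H_j|}$ and $\frac12e^{-2|H_j'|}$ are both at least $\eta^{3/7}$. By Markov's inequality, each index is bad with probability at most $C\eta^{3/7}$. Since $\sum_jr_j=\rho$, a second use of Markov's inequality shows that $\sum_{j\text{ bad}}r_j\le\rho/4$ outside an event of probability at most $C\eta^{3/7}$. Fix $(H,H')$ outside this event. The submatrix of $B$ on the good indices has squared Frobenius norm at least $\rho/2$. Averaging over bipartitions, we find disjoint sets $I,J$ of good indices with $\|B_{IJ}\|_F^2\ge\rho/8$.

Given $(H,H')$, Lemma~\ref{lem:decouple} applies with
\[
p:=\frac L{\gamma\sqrt\rho}\le\eta^{6/7},\qquad L:=\eta^{-1/7}.
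\]
It remains to bound $\E\cos(U^TAV)$ for $A:=8\gamma B_{IJ}$. We use Lindeberg's method and replace first the $U_i$ and then the $V_j$ by centered Gaussian variables of variance $p$. By Taylor's formula and Rosenthal's inequality~\cite{Rosenthal}, replacing $U_i$ changes the mean by at most
\[
Cp\,\E|(AV)_i|^3\le Cp\Big(\Big(p\sum_jA_{ij}^2\Big)^{3/2}+p\sum_j|A_{ij}|^3\Big).
\]
Replacing $V_j$ changes it by at most $Cp(p\sum_iA_{ij}^2)^{3/2}$. The final mean is
\[
\det(I+p^2A^TA)^{-1/2}\le(p\|A\|_F)^{-1}\le1/L .
\]
Lemma~\ref{lem:matrix} gives $\sum_jr_j^{3/2}\le\sqrt{\rho\Delta}=\rho\sqrt\tau$ and $\sum_{i,j}|B_{ij}|^3\le\frac32\rho\tau$. Using $\rho\ge1$ and $\gamma\tau\le\eta$, we arrive at
\[
\E\cos(U^TAV)\le\frac1L+C\gamma^3\rho\big(p^{5/2}\sqrt\tau+p^2\tau\big)\le\frac1L+CL^{5/2}\sqrt\eta+CL^2\eta\le C\eta^{1/7}.
\]
Taking fourth roots and averaging over $(H,H')$ gives $|\phi(s)\phi(s')|\le C\eta^{1/28}+C\eta^{3/7}$.

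(ii) For $0<\lambda\le1$, let $E_\lambda:=\{|s|\le1/\tau:|\phi(s)|\ge\lambda\}$. It suffices to show that $E_\lambda$ has measure at most $C\lambda^{-120}/\sigma$. By (i), the distance between two points of $E_\lambda$ is either at most $C\lambda^{-56}/\sqrt\rho$ or at least $c\lambda^{56}/\tau$. Cutting $[-1/\tau,1/\tau]$ into pieces shorter than the latter length, we see that $E_\lambda$ is covered by $C\lambda^{-56}$ intervals of length $C\lambda^{-56}/\sqrt\rho$. If $\theta\le\frac14$, then $\sigma\le C\sqrt\rho$ and we are done.

If $\theta>\frac14$, then $E_\lambda$ is covered by $C\lambda^{-112}$ intervals of length $\theta$. It is enough to show that the integral of $|\phi|^8$ over such an interval is at most $C/\sigma$. By Lemma~\ref{lem:crude} with $j=0$ and $k=4$, the tilted distribution of $S_4$ gives every interval $[x,x+1/\theta]$ mass at most
\[
e^{\theta x+1}m(\theta)^{-4}\,\PP(S_4\ge x)\le C/(\theta\sigma).
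\]
The same bound holds for the difference $D$ of two independent variables with this distribution, whose characteristic function is $|\phi|^8$. Hence, for every $s_0$,
\[
\int_\R|\phi(s)|^8\Big(1-\frac{|s-s_0|}{2\theta}\Big)_+\dd s\le2\theta\,\E\frac{\sin^2(\theta D)}{(\theta D)^2}\le\frac C\sigma\sum_{k\in\mathbb Z}\frac1{1+k^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
We may assume $s>0$. With $\ell:=\pi/(4s)$, the hypotheses imply $\ell\le\sqrt\rho/c_0$ and $\tau\le\alpha\ell$. Let $B'$ be the symmetric matrix obtained by rounding each entry of $B$ to a nearest multiple of $\ell$, and let $\epsilon:=\|B-B'\|_F$. We first show that $\epsilon>\delta\ell$ for a sufficiently small $\delta=\delta(\alpha,c_0)\in(0,c_0)$.

Suppose that $\epsilon\le\delta\ell$. Then $\epsilon<\sqrt\rho$, so $B'\ne0$ and some entry of $B$ has modulus at least $\ell/2$. Hence $\epsilon\le\ell\le2$. Because $\|B\|_2\le1\le\rho$, the quantities $\tr(B^2)$ and $\tr(B^3)$ change by at most $C\epsilon\rho$ when $B$ is replaced by $B'$. Lemma~\ref{lem:matrix}(iii), applied to $B'/(1+\epsilon)$, gives
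\[
\ell\|B'\|_F^2\le(1+\epsilon)\|B'\|_F^2-\tr(B'^3).
\]
It follows that $\ell\rho\le\Delta+C\epsilon\rho\le(\alpha+C\delta)\ell\rho$, which is impossible for small $\delta$.

The matrix $8s(B-B')=2\pi(B-B')/\ell$ thus has zero diagonal, entries in $[-\pi,\pi]$, and Frobenius norm at least $2\pi\delta$. Averaging over bipartitions, we find disjoint sets $I,J$ such that its $I\times J$ submatrix $A$ satisfies $\|A\|_F\ge\delta$. Choose $I,J$ minimal with this property. Then either $A$ is a single entry, or deleting its smallest row or column shows $\|A\|_F^2<2\delta^2$. In both cases $\|A\|_F\le\pi$.

We apply Lemma~\ref{lem:decouple} with $Y=Y'=X$, $s'=0$, and $p=1/100$. The entries of $8sB'$ are multiples of $2\pi$, so $|\E e^{\ii sQ}|^4\le\E\cos Z$ with $Z:=U^TAV$. Expanding the moments gives
\[
\E Z^2=p^2\|A\|_F^2,\qquad\E Z^4\le p^2\sum_{i,j}A_{ij}^4+15p^3\|A\|_F^4\le(1+15p)\pi^2p^2\|A\|_F^2 .
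\]
From $1-\cos x\ge x^2/2-x^4/24$ we conclude that
\[
1-\E\cos Z\ge\Big(\frac12-\frac{1.15\,\pi^2}{24}\Big)p^2\|A\|_F^2\ge0.02\,p^2\delta^2.\qedhere
\]
\end{proof}

\end{document}
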